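\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref,enumitem}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\setlist[enumerate]{label=\textup{(\Alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Portraits for unicritical polynomials over $K(t)$:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero. Doyle classified the tuples $(\alpha,M,N,d)$, with $\alpha \in K(t)$, for which no specialization of $t$ gives $\alpha$ preperiod $M$ and eventual period $N$ under $z^d + t$. We give a short, self-contained proof of the classification. It uses neither the general theory of dynatomic curves nor machine computation, and it treats constant and nonconstant points together. The proof also shows that the list of exceptions in the arXiv version of Doyle's article lacks one infinite family, which begins with $\alpha = 2t+2$ and $(M,N,d) = (1,2,2)$.
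\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\phi$ be a self-map of a set, with iterates $\phi^n$, and write $\calO_\phi(x) := \{\phi^n(x) : n \ge 0\}$ for the \textbf{orbit} of a point $x$. The \textbf{period} of a periodic point always means its least period. A point $x$ has \textbf{portrait} $(M,N)$ if $\phi^M(x)$ is the first periodic point in its orbit and has period $N$.

Fix an algebraically closed field $K$ of characteristic zero, and put $\calK := K(t)$. For $d \ge 2$ and $c \in K$, let
\[
f_d(z) := z^d + t \in \calK[z] \quad\text{and}\quad f_{d,c}(z) := z^d + c \in K[z].
\]
Reducing $\alpha \in \calK$ modulo a finite place of $\calK$ amounts to taking its value $\alpha(c) \in \bbP^1(K)$ at some $c \in K$. We say that $\alpha$ \textbf{realizes portrait $(M,N)$ for $f_d$} if there is a $c \in K$ such that $\alpha(c)$ has portrait $(M,N)$ under $f_{d,c}$.

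\begin{ques}\label{ques:main}
Which portraits does a given $\alpha \in \calK$ realize for $f_d$?
\end{ques}

Questions of this kind were raised over number fields by Ingram and Silverman \cite{IS} and by Faber and Granville \cite{FG}. For rational maps over function fields, Ghioca, Nguyen, and Tucker \cite{GNT} used the $abc$-theorem to show that a point of positive canonical height realizes all but finitely many portraits, apart from those obstructed by total ramification. Doyle determined the exceptions for $f_d$, first for constant $\alpha$ \cite{D1} and then in general \cite{D2}. To state the result, define two automorphisms of $\bbP^1(\calK)$ by
\[
\phi_1(z) := -\frac{t(z+1)}{z - (t-1)} \quad\text{and}\quad \phi_2(z) := \frac{(t+1)(z-1)}{z+t}.
\]

\begin{thm}\label{thm:main}
Let $\alpha \in \calK$, and let $M \ge 0$, $N \ge 1$, and $d \ge 2$ be integers. Then $\alpha$ fails to realize portrait $(M,N)$ for $f_d$ exactly in the following cases:
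\begin{itemize}
\item $M = 1$ and $\alpha = 0$;
\item $(M,N,d) = (0,2,2)$ and $\alpha = -1/2$;
\item $(M,N,d) = (1,1,2)$ and $\alpha \in \calO_{\phi_1}(0) \cup \calO_{\phi_1}(\infty)$;
\item $(M,N,d) = (1,2,2)$ and $\alpha \in \calO_{\phi_2}(0) \cup \calO_{\phi_2}(1/2) \cup \calO_{\phi_2}(\infty) \cup \calO_{\phi_2}(2t+2)$;
\item $(M,N,d) = (2,2,2)$ and $\alpha = \pm 1$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:correction}
This is \cite[Thm.~1.2]{D2} with one change: the orbit $\calO_{\phi_2}(2t+2)$ is not listed there, and without it the statement is false. (All references to \cite{D2} are to the arXiv version; we have not compared it with the journal version.) Indeed, let $\alpha = 2t+2$. If $\alpha(c)$ has portrait $(1,2)$, then $-\alpha(c)$ has period two, so $c$ is a root of
\[
\alpha^2 - \alpha + t + 1 = (t+1)(4t+3).
\]
But for $c = -1$ the orbit of $\alpha(c)$ is $0 \mapsto -1 \mapsto 0$, and for $c = -3/4$ it is $1/2 \mapsto -1/2 \mapsto -1/2$. So $\alpha$ does not realize portrait $(1,2)$. We show in \S\ref{sec:N12} that the four orbits are disjoint. The point $2t+2$ was missed in the enumeration of points of small height in the proof of \cite[Lem.~5.15]{D2}.
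\end{rem}

The argument in \cite{D2} relies on the constant case \cite{D1}, on the smoothness of the dynatomic curves, and on a bound for the number of bifurcation parameters. For $d = 2$ it further uses genus and ramification computations, a Magma calculation when $N = 3$, and an induction on heights when $N \le 2$. We need none of these. The only result we quote is the Riemann--Hurwitz formula for a self-map of $\bbP^1$, and we apply it once.

The main simplification is to count the parameters at which a point $\beta \in \calK$ becomes periodic by means of the identity
\[
f_d^N(\beta) - \beta = f_d^{N-1}(\beta)^d - (\beta - t).
\]
The right side is a $d$th power minus a term of small height, so it cannot have many repeated zeros. This one estimate, carried out in $K[t]$, settles all $M \ge 0$ and $N \ge 2$ unless $d = 2$ and $N \le 3$.

Several ingredients come from earlier work. The strategy of counting places by an $abc$ inequality is that of \cite{GNT,D2}, and the reduction to $M \le 1$ is from \cite[\S3]{D2}. Our Wronskian argument adapts the usual proof of the Mason--Stothers theorem \cite{Mason,Stothers}; see \cite{Snyder}. Discarding smaller periods by a sum over the primes dividing $N$ is a standard step, used for example in \cite{Krieger}. For $(N,d) = (3,2)$ we use the same cross-ratio as \cite[\S5.2]{D2}, but on the parametrization of $3$-cycles of Walde and Russo \cite{WR}, we find its degree accurately enough that no small cases are left over. For $d = 2$ and $N \le 2$ we build on Tucker's observation, reported in \cite[Rem.~1.3]{D2}, that $\phi_N$ fixes the points of portrait $(1,N)$.

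The article is organized as follows. In \S\ref{sec:prelim} we compute degrees and recall the $abc$-theorem, and in \S\ref{sec:reduction} we restate Question~\ref{ques:main} in terms of periodic points. The general case is proved in \S\ref{sec:general}, and the case $d = 2$, $N \le 3$ in \S\ref{sec:deg2}. Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:general}, \ref{prop:fixed}, \ref{prop:three}, and \ref{prop:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and degrees}
Write $\beta \in \calK$ as $a/b$ with $a,b \in K[t]$ coprime. With the convention $\deg 0 = -\infty$, set
\[
H = H(\beta) := \max\{\deg a,\ \deg b + 1/d\}.
\]
(This is the canonical height of $\beta$ for $f_d$.) Note that $dH$ is a positive integer, and that a nonzero $\beta$ has at most $H$ zeros in $K$. Define
\[
A_n := b^{d^n} f_d^n(\beta) \quad\text{and}\quad F_n := b^{d^n}\bigl(f_d^n(\beta) - \beta\bigr) = A_n - ab^{d^n-1}.
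\]

\begin{lem}\label{lem:degree}
For $n \ge 1$, both $A_n$ and $F_n$ are polynomials of degree $d^nH$ that are coprime to $b$. In particular, $f_d^n(\beta)$ has a pole at $t = \infty$, and the roots of $F_n$ are the $c \in K$ for which $\beta(c)$ is finite and has period dividing $n$ under $f_{d,c}$.
\end{lem}

\begin{proof}
We have $A_0 = a$ and $A_n = A_{n-1}^d + tb^{d^n}$, so $A_n$ and $F_n$ are polynomials congruent to $a^{d^n}$ modulo $b$. For $n = 1$ the two summands of $A_n$ have the distinct degrees $d\deg a$ and $d \deg b + 1$, so $\deg A_1 = dH$. For $n \ge 2$, induction shows that the first summand has degree $d^nH \ge d^n\deg b + d^{n-1}$, which exceeds the degree of the second. Finally, $\deg(ab^{d^n-1}) < d^nH$, because $\deg a \le H$ and $\deg b < H$.
\end{proof}

\subsection{The $abc$-theorem on the line}
We use the theorem of Mason and Stothers in the following form.

\begin{thm}\label{thm:abc}
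A rational map $\chi : \bbP^1(K) \to \bbP^1(K)$ of degree $n \ge 1$ satisfies $|\chi^{-1}(\{0,1,\infty\})| \ge n + 2$.
\end{thm}

Indeed, the three fibers contain $3n$ points counted with multiplicity, and by the Riemann--Hurwitz formula the total ramification of $\chi$ is $2n - 2$.

\section{Reduction to periodic points}\label{sec:reduction}

Fix $d \ge 2$. For $\beta \in \calK$ and $N \ge 1$, let
\[
P_N(\beta) := \{c \in K : \beta(c) \text{ is finite and has period } N \text{ under } f_{d,c}\}.
\]

\begin{lem}\label{lem:reduction}
Let $\alpha \in \calK$ and $N \ge 1$.
\begin{enumerate}
\item The point $\alpha$ realizes portrait $(0,N)$ if and only if $P_N(\alpha) \neq \emptyset$. This always holds for $N = 1$.
\item The point $\alpha$ realizes portrait $(1,N)$ if and only if there are a $d$th root of unity $\zeta \ne 1$ and a $c \in P_N(\zeta\alpha)$ with $\alpha(c) \ne 0$.
\item For $M \ge 2$, the point $\alpha$ realizes portrait $(M,N)$ if and only if $f_d^{M-1}(\alpha)$ realizes portrait $(1,N)$.
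\end{enumerate}
\end{lem}

\begin{proof}
A pole of $\alpha$ yields only the portrait $(0,1)$, and $P_1(\alpha) \neq \emptyset$ because $F_1$ is nonconstant. This gives (A), and it lets us ignore poles in (B) and (C).

The map $f_{d,c}$ permutes its periodic points and preserves their periods. Hence $x \in K$ has portrait $(1,N)$ if and only if $f_{d,c}(x) = f_{d,c}(x')$ for some $x' \ne x$ of period $N$. The conditions $x' \ne x$ and $f_{d,c}(x') = f_{d,c}(x)$ say that $x \ne 0$ and $x' = \zeta x$ with $\zeta^d = 1$, $\zeta \ne 1$. This proves (B). In (C), both statements say that for some $c$ the point $f_{d,c}^{M-1}(\alpha(c))$ is not periodic while its image has period $N$.
\end{proof}

By (B), the point $0$ never realizes portrait $(1,N)$. Also, $f_d^{M-1}(\alpha) \ne 0$ for $M \ge 2$ by Lemma~\ref{lem:degree}. So by (C), if every nonzero point realizes portrait $(1,N)$, then every point realizes portrait $(M,N)$ for all $M \ge 2$. For $N \ge 2$, this leaves only a counting problem.

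\begin{lem}\label{lem:criterion}
Let $N \ge 2$, and suppose that $|P_N(\beta)| > H(\beta)$ for all $\beta \in \calK \setminus \{t\}$. Then $\alpha \in \calK$ realizes portrait $(M,N)$ if and only if $(\alpha,M) \ne (0,1)$.
\end{lem}

\begin{proof}
By hypothesis $P_N(0) \ne \emptyset$. By Lemma~\ref{lem:reduction} and the discussion above, it remains to find, for each $\beta \ne 0$, some $c \in P_N(\beta)$ with $\beta(c) \ne 0$. If $\beta \ne t$, such a $c$ exists because $\beta$ has at most $H(\beta)$ zeros in $K$. If $\beta = t$, take $c \in P_N(0)$. Then $\beta(c) = c = f_{d,c}(0)$ has period $N$, and it is nonzero because $N \ge 2$.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{$N \ge 2$}
We keep the notation of \S\ref{sec:prelim}.

\begin{lem}\label{lem:wronskian}
If $N \ge 2$ and $\beta \ne t$, then $F_N$ has more than $(d^N - d^{N-1} - 2)H$ distinct roots.
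\end{lem}

\begin{proof}
Put $D := d^N$, $A := A_{N-1}$, and $B := (a - tb)b^{D-1} \ne 0$, so that $F_N = A^d - B$. Since $b^{D-1}$ divides $B$, there is a polynomial $W$ with
\begin{equation}\label{eq:W}
b^{D-2}W = dA'B - AB' = AF_N' - dA'F_N.
\end{equation}
From $\deg(a - tb) \le H + 1$ and $\deg b \le H - 1/d$ we get
\[
\deg B \le DH + 1 - (D-1)/d < DH = d\deg A.
\]
The leading terms of $dA'B$ and $AB'$ therefore do not cancel. Thus $W \ne 0$, and
\[
\deg W = \deg A + \deg(a - tb) + \deg b - 1 < (d^{N-1} + 2)H.
\]
A root of $F_N$ of multiplicity $m$ is not a root of $b$, so by \eqref{eq:W} it is a root of $W$ of multiplicity at least $m - 1$. Hence $F_N$ has at least $\deg F_N - \deg W > (d^N - d^{N-1} - 2)H$ distinct roots.
\end{proof}

\begin{prop}\label{prop:general}
Let $N \ge 2$ and $d \ge 2$, with $(N,d) \notin \{(2,2),(3,2)\}$. Then $\alpha \in \calK$ realizes portrait $(M,N)$ for $f_d$ if and only if $(\alpha,M) \ne (0,1)$.
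\end{prop}

\begin{proof}
Let $\beta \ne t$. A root of $F_N$ that is not in $P_N(\beta)$ is a root of $F_{N/\ell}$ for some prime $\ell \mid N$. There are at most $SH$ such roots, where $S := \sum_{\ell \mid N} d^{N/\ell}$, the sum being over primes. By Lemma~\ref{lem:wronskian},
\[
|P_N(\beta)| > \bigl((d-1)d^{N-1} - 2 - S\bigr)H.
\]
So Lemma~\ref{lem:criterion} applies once we know that $S + 3 \le (d-1)d^{N-1}$.

If $N \in \{2,3\}$, then $d \ge 3$ and $S + 3 = d + 3 \le 2d \le (d-1)d^{N-1}$. If $N = 4$, then $S = d^{N-2}$, and if $N \ge 5$, then $S < d^{\lfloor N/2 \rfloor + 1} \le d^{N-2}$. In the last two cases $S + 3 \le 2d^{N-2} \le (d-1)d^{N-1}$.
\end{proof}

\subsection{$N = 1$}
As in \cite[\S4]{D2}, we take advantage of having two choices for $\zeta$.

\begin{prop}\label{prop:fixed}
Let $d \ge 3$. Then $\alpha \in \calK$ realizes portrait $(M,1)$ for $f_d$ if and only if $(\alpha,M) \ne (0,1)$.
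\end{prop}

\begin{proof}
By \S\ref{sec:reduction}, it suffices to show that each $\alpha = a/b \ne 0$ realizes portrait $(1,1)$. Suppose that $\alpha$ does not, and let $H = H(\alpha)$. For a $d$th root of unity $\zeta \ne 1$, the polynomial $F_1$ attached to $\zeta\alpha$ is
\[
G_\zeta := a^d - \zeta ab^{d-1} + tb^d,
\]
of degree $dH$. At any root $c$ of $G_\zeta$ we have $\alpha(c) = 0$ by Lemma~\ref{lem:reduction}(B), so $f_{d,c}$ fixes $0$, and $c = 0$. Thus $t^{dH}$ divides $G_\zeta$. Subtracting these polynomials for two different values of $\zeta$ shows that $t^{dH}$ divides $ab^{d-1}$. This is impossible, since $ab^{d-1}$ is nonzero and has degree less than $dH$.
\end{proof}

\section{The remaining cases in degree $d = 2$}\label{sec:deg2}

From now on $d = 2$ and $f = f_2$. For $N \le 3$ the points of period $N$ are parametrized by a line, and we work on that line.

\subsection{$N = 3$}
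Let $u$ be a coordinate on $\bbP^1$. The automorphism $\sigma(u) := -1 - 1/u$ has order three and permutes the set $\Sigma := \{0,-1,\infty\}$. Its fixed points form the set $\Omega$ of the two roots of $u^2 + u + 1$. Define
\[
z_0 := \frac12\left(u + 1 + \frac1u - \frac1{u+1}\right), \qquad z_1 := z_0 \circ \sigma, \qquad z_2 := z_0 \circ \sigma^2.
\]
Each $z_i$ has a simple pole at each point of $\Sigma$ and no other poles. Since $\sigma^2(u) = -1/(u+1)$, we have $2z_0 = u - \sigma(u) + \sigma^2(u)$, from which
\begin{equation}\label{eq:cycle}
z_0 + z_1 = u, \qquad z_1 - z_0 = -\frac{u^2+u+1}{u(u+1)}, \qquad z_2 - z_1 = u(z_1 - z_0).
\end{equation}
In particular $z_2 - z_1 = z_1^2 - z_0^2$, so the function $\tau := z_1 - z_0^2$ is invariant under $\sigma$. It follows that $z \mapsto z^2 + \tau$ permutes $z_0, z_1, z_2$ cyclically. The function $\tau$ has a double pole at each point of $\Sigma$ and no other poles. By \eqref{eq:cycle}, the values of $z_0,z_1,z_2$ are distinct at every point outside $\Sigma \cup \Omega$.

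\begin{lem}\label{lem:three}
For every $\beta \in \calK$ we have $|P_3(\beta)| \ge 2H(\beta)$.
\end{lem}

\begin{proof}
Write $\beta = a/b$ and $H = H(\beta)$ as before, and set
\[
g_i := a(\tau) - b(\tau)z_i = g_0 \circ \sigma^i \in K(u) \qquad (i = 0,1,2).
\]
At a point of $\Sigma$ the two terms have poles of the distinct orders $2\deg a$ and $2\deg b + 1$. So $g_i$ has a pole of order exactly $2H$ at each point of $\Sigma$. It has no other poles, and hence it has $6H$ zeros counted with multiplicity. Since $a$ and $b$ are coprime, $b(\tau)$ does not vanish at a zero of $g_i$.

Let $Z$ be the set of zeros of $g_0$ outside $\Omega$. For $w \in Z$ and $c = \tau(w)$, the point $\beta(c) = z_0(w)$ has period three under $f_{2,c}$. Moreover $c$ determines $w$, because $w = \beta(c) + f_{2,c}(\beta(c))$ by \eqref{eq:cycle}. Thus $|P_3(\beta)| \ge |Z|$.

The last identity in \eqref{eq:cycle} gives $ug_0 + g_2 = (u+1)g_1$. So we may set
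\[
\chi := -\frac{ug_0}{g_2}, \qquad 1 - \chi = \frac{(u+1)g_1}{g_2}.
\]
At a point of $\Omega$, which is fixed by $\sigma$, the three functions $g_i$ have the same order, so $\chi$ does not take any of the values $0,1,\infty$ there. Outside $\Sigma \cup \Omega$, it can take these values only at zeros of the $g_i$. Therefore
\[
|\chi^{-1}(\{0,1,\infty\})| \le 3 + 3|Z|.
\]

Next we count the zeros of $\chi$. If $g_0$ vanishes at a point of $\Omega$, then $g_0 - g_1 = b(\tau)(z_1 - z_0)$ has a simple zero there, so the common order of $g_0$ and $g_1$ is one. Thus at least $6H - 2$ zeros of $g_0$, counted with multiplicity, lie in $Z$. At these points $z_0 \neq z_2$, so $g_2$ does not vanish. In addition, $\chi$ vanishes at $u = 0$. Hence $\deg\chi \ge 6H - 1$, and Theorem~\ref{thm:abc} gives $3 + 3|Z| \ge 6H + 1$. Since $2H$ is an integer, $|Z| \ge 2H$.
\end{proof}

Lemmas~\ref{lem:criterion} and \ref{lem:three} now give the following.

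\begin{prop}\label{prop:three}
A point $\alpha \in \calK$ realizes portrait $(M,3)$ for $f_2$ if and only if $(\alpha,M) \ne (0,1)$.
\end{prop}

\subsection{$N \le 2$}\label{sec:N12}
We treat the two periods together by putting
\[
s := t + N - 1 \quad\text{and}\quad x := (-1)^N\alpha.
\]
If $N = 1$, then $f(-\alpha) + \alpha = x^2 - x + s$. If $N = 2$, then
\[
f^2(-\alpha) + \alpha = (x^2 - x + s)\bigl(f(-\alpha) + \alpha\bigr) \quad\text{and}\quad f(-\alpha) + \alpha = (x^2 - x + s) + (2x - 1).
\]
So $P_N(-\alpha)$ is the set of zeros in $K$ of $x^2 - x + s$, except that for $N = 2$ we must omit those at which $x = 1/2$. Let $V \subset K$ be the set of values that $x$ takes at the zeros of $x^2 - x + s$. By Lemma~\ref{lem:reduction},
\begin{equation}\label{eq:fail}
\begin{aligned}
&\text{for $N = 1$:} & \alpha &\text{ fails to realize } (1,1) \iff V \subseteq \{0\};\\
&\text{for $N = 2$:} & \alpha &\text{ fails to realize } (1,2) \iff V \subseteq \{0,1/2\},\\
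&& -\alpha &\text{ fails to realize } (0,2) \iff V \subseteq \{1/2\}.
\end{aligned}
\end{equation}

Embed $\calK = K(s)$ in the rational function field $K(y)$ by $s = y\bar y$, where $\bar y := 1 - y$. Put
\[
\rho := \frac{y}{\bar y} \quad\text{and}\quad \mu(z) := \frac{z - y}{z - \bar y}.
\]
The M\"obius transformation $\mu$ maps $\bbP^1(\calK)$ injectively into $K(y)$.

\begin{lem}\label{lem:mu}
We have $V \subseteq \{0,1/2\}$ if and only if $\mu(x) = \pm\rho^m$ for some $m \ge 0$. In that case, $0 \in V$ if and only if $m > 0$, and $1/2 \in V$ if and only if the sign is negative.
\end{lem}

\begin{proof}
Write $x = a(s)/b(s)$ with $a$ and $b$ coprime, and consider the nonzero polynomial
\[
g(y) := a(y\bar y) - b(y\bar y)y.
\]
Then $\mu(x) = g(y)/g(\bar y)$, and $b(y\bar y)$ does not vanish at a root of $g$. An element $w \in K$ lies in $V$ exactly when $x$ takes the value $w$ at $s = w(1-w)$. So $V$ is the set of roots of $g$.

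Since $ds/dy$ vanishes at $y = 1/2$, we have $g'(1/2) = -b(1/4)$, so $1/2$ is at most a simple root of $g$. Thus if $V \subseteq \{0,1/2\}$, then $g$ is a constant multiple of $y^m(y - 1/2)^\epsilon$ with $m \ge 0$ and $\epsilon \in \{0,1\}$, and $\mu(x) = (-1)^\epsilon\rho^m$. This proves one implication and the last assertion.

Conversely, $g(\bar y) - g(y) = (2y-1)b(y\bar y)$, so every root $w \ne 1/2$ of $g$ is a zero of $\mu(x)$. If $\mu(x) = \pm\rho^m$ with $m \ge 0$, this forces $w = 0$.
\end{proof}

Now let $\psi(z) := s(z-1)/(z+s-1)$. For $N = 2$ we have $\psi = \phi_2$, and for $N = 1$ we have $\psi(z) = -\phi_1(-z)$. In both cases, then, $\psi$ is $\phi_N$ written in the coordinate $x$. Substituting $s = y - y^2$ gives
\[
\psi(z) - y = -\frac{y^2(z - y)}{z + s - 1},
\]
and the same holds with $\bar y$ in place of $y$. Dividing, we find that $\mu \circ \psi = \rho^2\mu$. Moreover,
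\[
\mu(\infty) = 1, \qquad \mu(0) = \rho, \qquad \mu(1/2) = -1, \qquad \mu(2s) = -\rho.
\]
Consequently $\mu$ maps the $\psi$-orbits of these four points onto four disjoint sets:
\begin{equation}\label{eq:orbits}
\begin{aligned}
\mu(\calO_\psi(\infty)) &= \{\rho^{2k} : k \ge 0\}, & \qquad \mu(\calO_\psi(0)) &= \{\rho^{2k+1} : k \ge 0\},\\
\mu(\calO_\psi(1/2)) &= \{-\rho^{2k} : k \ge 0\}, & \mu(\calO_\psi(2s)) &= \{-\rho^{2k+1} : k \ge 0\}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:small}
Let $\alpha \in \calK$, $M \ge 0$, and $N \in \{1,2\}$. Then $\alpha$ fails to realize portrait $(M,N)$ for $f_2$ exactly in the following cases:
\begin{itemize}
\item $(M,N) = (0,2)$ and $\alpha = -1/2$;
\item $(M,N) = (1,1)$ and $\alpha \in \calO_{\phi_1}(0) \cup \calO_{\phi_1}(\infty)$;
\item $(M,N) = (1,2)$ and $\alpha \in \calO_{\phi_2}(0) \cup \calO_{\phi_2}(1/2) \cup \calO_{\phi_2}(\infty) \cup \calO_{\phi_2}(2t+2)$;
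\item $(M,N) = (2,2)$ and $\alpha = \pm 1$.
\end{itemize}
\end{prop}

\begin{proof}
Portrait $(0,1)$ is always realized. By \eqref{eq:fail} and Lemma~\ref{lem:mu}, the point $-\alpha$ fails to realize portrait $(0,2)$ exactly when $\mu(x) = \pm 1$. Since $x \ne \infty$, this means $\alpha = x = 1/2$. In the same way, $\alpha$ fails to realize portrait $(1,1)$ exactly when $\mu(x) = \rho^m$ for some $m \ge 0$, and it fails to realize portrait $(1,2)$ exactly when $\mu(x) = \pm\rho^m$ for some $m \ge 0$. By \eqref{eq:orbits} and the injectivity of $\mu$, these conditions describe the listed orbits.

Now suppose that $M \ge 2$ and that $\alpha$ fails to realize portrait $(M,N)$. Put $\gamma := f^{M-2}(\alpha)$. By Lemma~\ref{lem:reduction}(C), the point $\gamma^2 + t$ fails to realize portrait $(1,N)$. So $X := (-1)^N(\gamma^2 + t)$ satisfies $\mu(X) = \pm\rho^m$ for some $m \ge 0$. Let $\theta$ be the value of $s/X$ at $t = \infty$. Then $\theta = 0$ if $\gamma$ has a pole there, and $\theta = (-1)^N$ otherwise. Expanding at $y = \infty$, we have $1/X = -\theta y^{-2} + O(y^{-3})$, and therefore
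\[
\mu(X) = \frac{1 - y/X}{1 - \bar y/X} = 1 + \frac{2\theta}{y} + O(y^{-2}), \qquad \rho^m = (-1)^m\left(1 + \frac{m}{y} + O(y^{-2})\right).
\]
Comparing the two expansions gives $m = 2\theta$ and $\mu(X) = \rho^{2\theta}$. Since $m \ge 0$ and $X \ne \infty$, we must have $\theta = 1$. Thus $N = 2$ and $X = \psi(\infty) = t + 1$, so $\gamma = \pm 1$. For $M \ge 3$ the point $\gamma$ is nonconstant by Lemma~\ref{lem:degree}, so $M = 2$ and $\alpha = \pm 1$.

Conversely, $f(\pm 1) = t + 1 = \phi_2(\infty)$ does not realize portrait $(1,2)$, so $\pm 1$ do not realize portrait $(2,2)$.
\end{proof}

The point $\alpha = 0$ belongs to both lists with $M = 1$ in Proposition~\ref{prop:small}. Since Propositions~\ref{prop:general}, \ref{prop:fixed}, \ref{prop:three}, and \ref{prop:small} cover every pair $(N,d)$, the proof of Theorem~\ref{thm:main} is complete.

\begin{thebibliography}{10}

\bibitem{D1}
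J.~R. Doyle, \emph{Preperiodic portraits for unicritical polynomials}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2885--2899.

\bibitem{D2}
J.~R. Doyle, \emph{Preperiodic portraits for unicritical polynomials over a rational function field}, arXiv:1603.08138 (2016). Journal version: Trans. Amer. Math. Soc. \textbf{370} (2018), 3265--3288.

\bibitem{FG}
X.~Faber and A.~Granville, \emph{Prime factors of dynamical sequences}, J. Reine Angew. Math. \textbf{661} (2011), 189--214.

\bibitem{GNT}
D.~Ghioca, K.~Nguyen, and T.~J. Tucker, \emph{Portraits of preperiodic points for rational maps}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 165--186.

\bibitem{IS}
P.~Ingram and J.~H. Silverman, \emph{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem{Krieger}
H.~Krieger, \emph{Primitive prime divisors in the critical orbit of $z^d + c$}, Int. Math. Res. Not. IMRN (2013), no.~23, 5498--5525.

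\bibitem{Mason}
R.~C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser., vol.~96, Cambridge Univ. Press, 1984.

\bibitem{Snyder}
N.~Snyder, \emph{An alternate proof of Mason's theorem}, Elem. Math. \textbf{55} (2000), 93--94.

\bibitem{Stothers}
W.~W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981), 349--370.

\bibitem{WR}
R.~Walde and P.~Russo, \emph{Rational periodic points of the quadratic function $Q_c(x) = x^2 + c$}, Amer. Math. Monthly \textbf{101} (1994), 318--331.

\end{thebibliography}

\end{document}
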